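\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[width=440pt, height=650pt, hcentering, vcentering]{geometry}

\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\F}{\mathbb{F}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\GD}{\widehat{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Proof}{\noindent\textbf{Proof: }}
\newcommand{\qed}{\mbox{}\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of Mokler's algebraic geometric model for the face monoid acting on the building of a Kac-Moody group}
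\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $G$ be a symmetrizable Kac-Moody group over a field $\F$ of characteristic zero. C.~Mokler identified the $\F$-valued points of the spectrum of homogeneous prime ideals of its Cartan algebra with a completion of the building of $G$. From this he obtained a model for an action of the face monoid on the building. We give a short proof of his theorem. It rests on one triangular system of equations and one quadratic relation coming from the Casimir operator, and it uses no coordinate ring of any of the groups involved. The same two lemmas also give the local structure of the whole spectrum.
\end{abstract}

\section*{Introduction}

The face monoid $\GD$ of \cite{M1} arises from a symmetrizable Kac-Moody group $G$ by adjoining a projection for each face of the Tits cone. In \cite{M2} C.~Mokler extended the action of $G$ on its building $\Omega$ to two order preserving actions of $\GD$, both given by explicit formulas. In \cite{M3} he explained the first of them, called good action 1, by means of the Cartan algebra
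\[
  CA=\bigoplus_{\La\in P^+}L(\La)^{(*)}
\]
and the space $\Proj(CA)$ of all its homogeneous prime ideals. The face monoid and the formal Kac-Moody group $G_{fn}$ both act on this space. The main theorem of \cite{M3} has two parts:
\begin{itemize}
\item[(A)] The $\F$-valued points of $\Proj(CA)$ form a $G_{fn}$-set isomorphic to the completed building $\Omega_{fn}$, the union of all thick flag spaces. The order of $\Omega_{fn}$ is the order by inclusion of closures. (Theorem 3.9 and Corollary 3.38 of \cite{M3}; Theorem \ref{A} below.)
\item[(B)] Under this isomorphism the building $\Omega$ becomes a dense $\GD$-invariant subset, on which $\GD$ acts by good action 1. (Corollary 4.2 and Theorem 4.3 of \cite{M3}; Theorem \ref{B} below.)
\end{itemize}

The difficulty is to show that there are no $\F$-valued points besides those of $\Omega_{fn}$. In \cite{M3} this comes at the end of a long analysis. The spectrum is stratified, the coordinate rings of certain prounipotent groups are described by matrix coefficients and compared with the coordinate ring of $G$, and the Borel-Weil theorem of \cite{KP2} is used to factorize localizations of $CA$.

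The closest later work known to us is by S.~Kato \cite{Kat}, who identifies the open stratum with the thick flag manifold of M.~Kashiwara \cite{Kas}. He works over an algebraically closed field, but allows any characteristic and any generalized Cartan matrix. His proof also begins by identifying a localization of $CA$ with the coordinate ring of a prounipotent group, and it draws on results of O.~Mathieu. The description of thick partial flag schemes by Pl\"ucker equations is stated and used in \cite{BFG} and \cite{GNW}.\medskip

In this article we work directly with a single point $\q$, in the same way for all strata. Let $\delta$ be the highest weight coordinate of a suitable module $L(\rho)$. There are three steps:
\begin{itemize}
\item[$\bullet$] An element of $G$ moves $\q$ so that $\delta\notin\q$. This is the irreducibility of $L(\rho)$.
\item[$\bullet$] A prounipotent element moves $\q$ further, so that $\delta\circ e\in\q$ for all $e\in\n^+$. This means solving a triangular system (Lemma \ref{tri}).
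\item[$\bullet$] A quadratic relation in $CA$ (Lemma \ref{quad}) now forces $\q$ to be a standard point.
\end{itemize}
The proof of (A) and (B) is completed in Section \ref{sec4}. No result of \cite{M3} is used. The two computations with faces which \cite{M3} imports from \cite{M2} are proved here as well. Section \ref{sec5} is not needed for (A) and (B). There we apply the two lemmas to points with values in any $\F$-algebra, and recover the description of the whole spectrum in Theorem 3.34 and Corollaries 3.35 and 3.36 of \cite{M3}.

The ingredients have a history. The quadrics given by the Casimir operator go back to B.~Kostant, see also \cite{Li}. D.~Peterson and V.~Kac \cite{KP1} showed that they define the highest weight orbit in the uncompleted module $L(\La)$. Moving a point into the slice $\delta\circ\n^+=0$ is the idea of the local structure theorem of M.~Brion, D.~Luna and Th.~Vust \cite{BLV}, see also \cite{Kn}. An induction on the height like that of Lemma \ref{tri} occurs, for coordinate functions, in the proof of Theorem 3.27 of \cite{M3}. The standard points, the use of the Birkhoff decomposition for their stabilizers, and the outline of Section \ref{sec4} are Mokler's, and the last step of Section \ref{sec4} shortens an argument of \cite{M2}. Our contribution is to combine the two lemmas so that no coordinate ring has to be determined.

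\section{Preliminaries}

We fix the notation and list the standard facts which we use. References are \cite{K} for Kac-Moody algebras, \cite{KP1}, \cite{Ku}, \cite{MoPi}, \cite{Sl} for the groups, and \cite{M1}, \cite{M2} for the face monoid. The field $\F$ has characteristic zero. The facts which these sources state over $\mathbb{C}$ hold over $\F$ with the same proofs.\medskip

{\bf The Kac-Moody algebra:} Let $(a_{ij})_{i,j\in I}$, $I=\{1,\ldots,n\}$, be a symmetrizable generalized Cartan matrix of rank $l$. Let $H$ and $P$ be dual lattices with dual bases $h_i$ and $\La_i$, $1\le i\le 2n-l$. Let $\al_1,\ldots,\al_n\in P$ be linearly independent with $\al_j(h_i)=a_{ij}$ for $i,j\in I$. The Kac-Moody algebra $\g=\n^-\oplus\h\oplus\n^+$ has Cartan subalgebra $\h=H\otimes\F$, Chevalley generators $e_i,f_i$, and positive roots $\Delta^+$.

We fix a standard invariant form, so that $(\la|\al_i)=d_i\la(h_i)$ with rational $d_i>0$. It pairs $\g_\al$ and $\g_{-\al}$ nondegenerately, and $\la([e,f])=(e|f)(\la|\al)$ for $e\in\g_\al$, $f\in\g_{-\al}$, $\la\in\h^*$.

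Let $P^+$ be the set of dominant weights in $P$. For $J\subseteq I$ put
\[
  Q_J:=\sum_{j\in J}\mathbb{Z}\al_j,\qquad S_J:=\{\La\in P^+\mid \La(h_j)=0\text{ for }j\in J\},\qquad \rho_J:=\sum_{i\in I\setminus J}\La_i\in S_J .
\]
Then
\begin{equation}\label{pos}
  (\rho_J|\beta)>0\quad\text{for every sum $\beta$ of simple roots with }\beta\notin Q_J .
\end{equation}

{\bf The modules:} For $\La\in P^+$ let $L(\La)$ be the irreducible module with highest weight vector $v_\La$. Its restricted dual is $L(\La)^{(*)}=\bigoplus_\la L(\La)_\la^*$, and the full dual of the latter is $L(\La)_f=\prod_\la L(\La)_\la$. Let $\delta_\La\in L(\La)_\La^*$ be given by $\delta_\La(v_\La)=1$. For $v\in L(\La)_f$ let $v^\bot\subseteq L(\La)^{(*)}$ be its annihilator. We have $v^\bot\supseteq w^\bot$ if and only if $v\in\F w$.

The monomials in the $f_i$, applied to $v_\La$, span $L(\La)$, and $f_iv_\La=0$ if $\La(h_i)=0$. Hence:
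\begin{equation}\label{only}
  \text{If }\La\in S_J,\text{ then $\La$ is the only weight of $L(\La)$ in }\La-Q_J .
\end{equation}

Choose dual bases $(u_k)$, $(u^k)$ of $\h$, and dual bases $(e_{\al k})$ of $\g_\al$, $(f_{\al k})$ of $\g_{-\al}$ for $\al\in\Delta^+$. The operator
\[
  \mathcal{C}:=\sum_k u_k\otimes u^k+\sum_{\al\in\Delta^+}\sum_k\big(e_{\al k}\otimes f_{\al k}+f_{\al k}\otimes e_{\al k}\big)
\]
on $L(\La)\otimes L(M)$ commutes with $\g$. Indeed, $2\,\mathcal{C}$ is the Casimir operator of the tensor product minus those of the two factors, and Casimir operators commute with $\g$ by Theorem 2.6 of \cite{K}.\medskip

{\bf The Weyl group and the Tits cone:} Let $\We$ be the Weyl group with simple reflections $\sigma_i$, and let $\We_J:=\langle\sigma_j\mid j\in J\rangle$. For $\sigma\in\We$ let $\red(\sigma)$ be the set of indices in a reduced expression of $\sigma$. It is the smallest $J$ with $\sigma\in\We_J$. Put
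\[
  \overline{F_J}:=\{\la\in P\otimes\mathbb{R}\mid \la(h_i)\ge0\text{ for }i\in I,\ \la(h_j)=0\text{ for }j\in J\}.
\]
The Tits cone $X=\We\,\overline{F_\emptyset}$ is convex and contains the weights of all $L(\La)$. Each $\We$-orbit in $X$ has exactly one point $\la$ in $\overline{F_\emptyset}$, and the stabilizer of $\la$ is generated by the $\sigma_i$ with $\la(h_i)=0$.\medskip

{\bf The groups:} The minimal Kac-Moody group $G$ is generated by the torus $T$ and the root groups $U_\al=\exp\g_\al$, $\al$ real. Here $T$ is the product of the one-parameter groups $t_i$, $1\le i\le 2n-l$, where $t_i(s)$ acts in weight $\la$ by $s^{\la(h_i)}$. Let $U$, $B=TU$, $B^-$, $N$, $P_J=B\We_JB$ and $P_J^-$ be the usual subgroups. We have $G=B\We B=B^-\We B$. We write $n_\sigma\in N$ for a lift of $\sigma\in\We$.

A $G$-invariant subspace of $L(\La)$ or $L(\La)^{(*)}$ is $\g$-invariant. By irreducibility,
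\begin{equation}\label{span}
  Gv_\La\text{ spans }L(\La),\quad\text{and}\quad \{\delta_\La\circ g\mid g\in G\}\text{ spans }L(\La)^{(*)} .
\end{equation}

The formal Kac-Moody group $G_{fn}$ is generated by $G$ and $U_f^-=\exp\big(\prod_{\al\in\Delta^+}\g_{-\al}\big)$. It acts on every $L(\La)_f$. Put
\[
  \uu_J:=\prod_{\al\in\Delta^+\cap Q_J}\g_{-\al},\qquad \uu^J:=\prod_{\al\in\Delta^+\setminus Q_J}\g_{-\al}.
\]
We use the Birkhoff decomposition of $G_{fn}$ and the factorization of $U_f^-$,
\begin{equation}\label{birk}
  G_{fn}=U_f^-NU,\qquad U_f^-=\exp(\uu^J)\exp(\uu_J),
\end{equation}
see Sections 5.2, 6.1 and 6.2 of \cite{Ku}, with the signs of the roots reversed.\medskip

{\bf The face monoid:} A face of $X$ is a nonempty convex subcone $R$ such that $\la,\mu\in X$ and $\la+\mu\in R$ imply $\la,\mu\in R$. Let $e(R)$ act on each $L(\La)$ as the identity on the weight spaces with weight in $R$, and as zero on the others. The face monoid $\GD$ is generated by $G$ and these projections.

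A set $\Th\subseteq I$ is special if $(a_{ij})_{i,j\in\Th}$ has no component of finite type. For such a set let $\Th^\bot:=\{i\in I\mid a_{ij}=0\text{ for all }j\in\Th\}$. Then
\begin{equation}\label{face}
  R(\Th):=\We_{\Th^\bot}\overline{F_\Th}=\{\la\in X\mid\la(h_i)=0\text{ for }i\in\Th\}
\end{equation}
is a face of $X$, and $\GD$ is the union of the sets $G\,e(R(\Th))\,G$, $\Th$ special.

The group $P^-_{\Th\cup\Th^\bot}$ is generated by $T$ and the $U_\al$ with $\al<0$ or $\al\in Q_\Th\cup Q_{\Th^\bot}$. Its Levi decomposition provides a homomorphism $p_\Th^-:P^-_{\Th\cup\Th^\bot}\to G$. This is the identity on $U_\al$ for $\al\in Q_{\Th^\bot}$ and on $t_i$ for $i\notin\Th$. It is trivial on the other listed root groups and on $t_i$ for $i\in\Th$.

\section{The Cartan algebra and its projective spectrum}

\subsection{Definitions and the standard points}

For $\La,M\in P^+$ let $\Phi:L(\La+M)\to L(\La)\otimes L(M)$ be the embedding of $\g$-modules with $\Phi(v_{\La+M})=v_\La\otimes v_M$. The Cartan algebra is the commutative $P^+$-graded algebra $CA=\bigoplus_{\La\in P^+}L(\La)^{(*)}$ with product $\phi\psi:=(\phi\otimes\psi)\circ\Phi$. Weights add under this product. Since $\Phi$ is injective and all weight spaces are finite dimensional,
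\begin{equation}\label{onto}
  L(\La)^{(*)}\cdot L(M)^{(*)}=L(\La+M)^{(*)} .
\end{equation}

The projective spectrum $\Proj(CA)$ is the set of all homogeneous prime ideals $\q=\bigoplus\q_\La$ of $CA$, with the Zariski topology. The closure of $\{\q\}$ consists of the points containing $\q$. The sections of the structure sheaf are locally quotients of homogeneous elements of equal degree. The same definitions apply to other graded algebras.

The residue field of $\q$ consists of the quotients of homogeneous elements of equal degree in the fraction field of $CA/\q$. The point $\q$ is called $\F$-valued if this field is $\F$. This says that any two such elements are linearly dependent, that is,
\[
  \q\in\Proj(CA)(\F)\iff \dim L(\La)^{(*)}/\q_\La\le1\ \text{ for all }\La\in P^+ .
\]

The elements $m$ of $G_{fn}$ and of $\GD$ act diagonally on tensor products. So $\phi\mapsto\phi\circ m$ is a degree preserving algebra endomorphism of $CA$. The actions on $\Proj(CA)$ are given by
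\[
  m\q:=\{\phi\in CA\mid\phi\circ m\in\q\},
\]
and they preserve $\Proj(CA)(\F)$. If $\q_\La=v^\bot$, then $(m\q)_\La=(mv)^\bot$. Here $v\in L(\La)_f$ for $m\in G_{fn}$, and $v\in L(\La)$ for $m\in\GD$.

For $J\subseteq I$ put $v_\La^J:=v_\La$ if $\La\in S_J$, and $v_\La^J:=0$ otherwise. Then $\Phi(v^J_{\La+M})=v^J_\La\otimes v^J_M$. Hence $\phi\mapsto\phi(v_\La^J)\,t^\La$, $\phi\in L(\La)^{(*)}$, is a homomorphism from $CA$ to the Laurent polynomial ring $\F[P]=\bigoplus_{\la\in P}\F t^\la$. Its kernel is therefore prime. It is the {\it standard point}
\[
  P(J):=\bigoplus_{\La\in P^+}(v_\La^J)^\bot\in\Proj(CA)(\F).
\]

The {\it type} of a point $\q\in\Proj(CA)$ is the set $\{i\in I\mid L(\La_i)^{(*)}\subseteq\q\}$. It is constant on $G_{fn}$-orbits, and $P(J)$ has type $J$.

\begin{lem}\label{type} Let $\q\in\Proj(CA)$ have type $J$. Then $\q_\La\ne L(\La)^{(*)}$ if and only if $\La\in S_J$. There is $g\in G$ with $\delta_{\rho_J}\notin g\q$.
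\end{lem}
\Proof Let $S$ be the set of $\La$ with $\q_\La\neq L(\La)^{(*)}$. It contains $0$. By (\ref{onto}) and because $\q$ is prime, $\La+M\in S$ if and only if $\La\in S$ and $M\in S$. Every $\La\in P^+$ is of the form $\La'+\sum_{i\in I}\La(h_i)\La_i$ with $\pm\La'\in P^+$, and $\La'\in S$ because $\La'+(-\La')\in S$. This gives $S=S_J$. In particular $\rho_J\in S$, and the last statement follows from (\ref{span}).
\qed

\subsection{A triangular system and a quadratic relation}

For a commutative $\F$-algebra $A$ we define $L(\La)_f(A)$ and $\uu^J(A)$ by tensoring each factor of the product with $A$. Until Section \ref{sec5} only $A=\F$ is needed.

\begin{lem}\label{tri} Let $J\subseteq I$ and $\rho:=\rho_J$. Let $x\in L(\rho)_f(A)$ be such that $c:=\delta_\rho(x)$ is invertible. There is exactly one $z\in\uu^J(A)$ with
\[
  \delta_\rho\big(e\exp(z)\,x\big)=0\quad\text{for all }e\in\n^+ .
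\]
\end{lem}
\Proof Write $z=\sum z_\beta$ with $z_\beta\in\g_{-\beta}\otimes A$. The equations with $e\in\g_\al$ involve only the component of weight $\rho-\al$ of $\exp(z)x$. If $\al\in Q_J$, this component vanishes by (\ref{only}). If $\al\notin Q_J$, it is $c\,z_\al v_\rho+r_\al$, where $r_\al$ depends only on $x$ and on the $z_\beta$ with $\beta$ of smaller height than $\al$. Since $e z_\al v_\rho=[e,z_\al]v_\rho$, the equations read
\[
  c\,(\rho|\al)\,(e|z_\al)=-\delta_\rho(e\,r_\al),\qquad e\in\g_\al .
\]
Here $(\rho|\al)\neq0$ by (\ref{pos}), and the pairing of $\g_\al$ with $\g_{-\al}$ is nondegenerate. By induction on the height there is exactly one solution.
\qed

\begin{lem}\label{quad} Let $\La,M\in P^+$ and $\psi\in L(M)_\mu^*$. In $CA$ we have
\[
  (\La|M-\mu)\;\delta_\La\,\psi=\sum_{\al\in\Delta^+}\sum_k(\delta_\La\circ e_{\al k})\,(\psi\circ f_{\al k}),
\]
and the sum has only finitely many nonzero terms.
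\end{lem}
\Proof The operator $\mathcal{C}$ commutes with $\g$ and multiplies $v_\La\otimes v_M$ by $(\La|M)$. Thus $(\La|M)\Phi=\mathcal{C}\circ\Phi$. Compose this equation with $\delta_\La\otimes\psi$. The terms $u_k\otimes u^k$ contribute $(\La|\mu)\delta_\La\psi$. The terms $f_{\al k}\otimes e_{\al k}$ contribute nothing, because $\delta_\La\circ\n^-=0$. The remaining terms give the sum on the right. It is finite because $\psi\circ f_{\al k}\in L(M)^*_{\mu+\al}$.
\qed

\section{The $\F$-valued points and the completed building}

As in \cite{M3}, put $(P_{fn})_J:=\exp(\uu_J)P_J\subseteq G_{fn}$.

\begin{prop}\label{stab} The set $(P_{fn})_J$ stabilizes the line $\F v_\La$ for every $\La\in S_J$, and it is the full stabilizer of $\F v_{\rho_J}$ in $G_{fn}$. In particular it is a group, and $(P_{fn})_J\cap G=P_J$.
\end{prop}
\Proof For $\La\in S_J$ the group $P_J=B\We_JB$ stabilizes $\F v_\La$, and $\uu_J$ kills $v_\La$ by (\ref{only}).

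Let $g\in G_{fn}$ stabilize $\F v_\rho$, where $\rho:=\rho_J$. By (\ref{birk}), $g=\exp(z)p$ with $z\in\uu^J$ and $p\in\exp(\uu_J)n_\sigma U$. The vector $gv_\rho$ has a nonzero component of weight $\sigma\rho$. So $\sigma\rho=\rho$, which means $\sigma\in\We_J$. Hence $p\in(P_{fn})_J$, and $\exp(z)v_\rho\in\F v_\rho$. Now both $z$ and $0$ solve the system of Lemma \ref{tri} for $x=v_\rho$, so $z=0$.

Finally, an element of $B\sigma B$ stabilizes $\F v_\rho$ only if $\sigma\rho=\rho$. This gives the intersection with $G$.
\qed

The completed building and the building are the sets
\[
  \Omega_{fn}:=\dot{\bigcup_{J\subseteq I}}G_{fn}/(P_{fn})_J,\qquad \Omega:=\dot{\bigcup_{J\subseteq I}}G/P_J,
\]
ordered by reverse inclusion of cosets. By Proposition \ref{stab}, $n_{\sigma_i}\in(P_{fn})_J$ if and only if $i\in J$. Therefore
\begin{equation}\label{order}
  g(P_{fn})_J\le h(P_{fn})_K\iff J\supseteq K\ \text{ and }\ h^{-1}g\in(P_{fn})_J .
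\end{equation}
The same holds in $\Omega$. So $gP_J\mapsto g(P_{fn})_J$ is a $G$-equivariant embedding of ordered sets, by which we regard $\Omega$ as a subset of $\Omega_{fn}$.

\begin{thm}\label{A} The map
\[
  \omega:\Omega_{fn}\to\Proj(CA)(\F),\qquad g(P_{fn})_J\mapsto gP(J),
\]
is a $G_{fn}$-equivariant bijection. For $\xi,\eta\in\Omega_{fn}$ we have $\xi\le\eta$ if and only if the closure of $\{\omega(\xi)\}$ is contained in the closure of $\{\omega(\eta)\}$. The closures may be taken in any subspace of $\Proj(CA)$ containing both points.
\end{thm}
\Proof (a) The inclusion $gP(J)\supseteq hP(K)$ means that $gv_\La^J\in\F\,hv_\La^K$ for all $\La\in P^+$. This holds if and only if $S_J\subseteq S_K$ and $h^{-1}g$ stabilizes $\F v_\La$ for all $\La\in S_J$. By Proposition \ref{stab} and (\ref{order}), this is equivalent to $g(P_{fn})_J\le h(P_{fn})_K$. Thus $\omega$ is well defined and injective, and the statement on closures holds. Equivariance is clear.

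(b) Let $\q$ be an $\F$-valued point of type $J$, and put $\rho:=\rho_J$. We move $\q$ to $P(J)$.

By Lemma \ref{type} we may assume $\delta_\rho\notin\q$. Then $\q_\rho$ has codimension one, so $\q_\rho=x^\bot$ for some $x\in L(\rho)_f$ with $\delta_\rho(x)\neq0$. Take $z$ from Lemma \ref{tri} and replace $\q$ by $\exp(z)\q$. This replaces $x$ by $\exp(z)x$ and does not change $\delta_\rho(x)$. Now
\[
  \delta_\rho\notin\q\qquad\text{and}\qquad\delta_\rho\circ\n^+\subseteq\q .
\]
Let $M\in S_J$, and let $\mu\neq M$ be a weight of $L(M)$. By (\ref{only}) and (\ref{pos}) we have $(\rho|M-\mu)\neq0$. So Lemma \ref{quad} gives $\delta_\rho L(M)_\mu^*\subseteq\q$, and $L(M)^*_\mu\subseteq\q$ because $\q$ is prime. Thus $\q_M$ contains the hyperplane $v_M^\bot$. By Lemma \ref{type}, $\q_M=v_M^\bot$ for $M\in S_J$, and $\q_M=L(M)^{(*)}$ for $M\notin S_J$. That is, $\q=P(J)$.
\qed

\section{The action of the face monoid on the building}\label{sec4}

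The following relation is known from \cite{M1}. We derive it from the definition of a face.

\begin{lem}\label{comm} Let $\Th$ be special and $a\in P^-_{\Th\cup\Th^\bot}$. Then $e(R(\Th))\,a=p_\Th^-(a)\,e(R(\Th))$.
\end{lem}
\Proof Put $R:=R(\Th)$ and $\varepsilon:=e(R)$. It suffices to check the relation on the generators. By (\ref{face}), $\varepsilon$ commutes with $T$ and with $e_j,f_j$ for $j\in\Th^\bot$, and $\varepsilon\,t_i(s)=\varepsilon$ for $i\in\Th$. We claim that
\[
  \varepsilon f_j=0\ \text{ for }j\notin\Th^\bot,\qquad \varepsilon e_j=0\ \text{ for }j\in\Th .
\]
Root vectors are polynomials in the $e_j$ or in the $f_j$. So the claim gives $\varepsilon\g_\al=0$ for every root group $U_\al$ on which $p_\Th^-$ is trivial, while $\varepsilon$ commutes with the other generating root groups. This proves the lemma.

If the claim fails for $j$, there is $\mu\in R$ such that $\la:=\mu\pm\al_j$ lies in $X$, with the sign $+$ if $j\notin\Th$. If $j\in\Th$, then $\la+\sigma_j\la=2\mu\in R$. If $j\notin\Th$, then $\La_j\in R$ and $\la+\sigma_j\La_j=\mu+\La_j\in R$. In both cases $\la\in R$, because $R$ is a face. By (\ref{face}), $\al_j(h_i)=0$ for all $i\in\Th$. So $j\in\Th^\bot$, a contradiction.
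\qed

\begin{thm}\label{B} The set $\omega(\Omega)$ is dense in $\Proj(CA)$, hence in $\Proj(CA)(\F)$, and it is $\GD$-invariant. More precisely, let $g_1,g_2,h\in G$, let $\Th$ be special, and let $J\subseteq I$. By the Birkhoff decomposition write
\[
  g_2h=a\,n_y\,c,\qquad a\in P^-_{\Th\cup\Th^\bot},\quad c\in P_J,
\]
where $y$ has minimal length in $\We_{\Th\cup\Th^\bot}\,y\,\We_J$. Then
\begin{equation}\label{act}
  \big(g_1e(R(\Th))g_2\big)\,hP(J)=g_1\,p_\Th^-(a)\,P\big(\Th\cup J\cup\red(y)\big).
\end{equation}
Transported to $\Omega$, this is the formula which gives good action 1 in Corollary 50 of \cite{M2}.
\end{thm}
\Proof By (\ref{span}) we have $\bigcap_{g\in G}gP(\emptyset)=\{0\}$. So the $G$-orbit of $P(\emptyset)$ is already dense.

Put $\varepsilon:=e(R(\Th))$ and $K:=\Th\cup J\cup\red(y)$. By Lemma \ref{comm} and $cP(J)=P(J)$, the left side of (\ref{act}) is $g_1p_\Th^-(a)\,\varepsilon n_yP(J)$. It remains to show $\varepsilon n_yP(J)=P(K)$. For this it suffices that, for $\La\in S_J$, the vector $\varepsilon n_yv_\La$ is a nonzero multiple of $v_\La$ if $\La\in S_K$, and is zero otherwise.

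If $\La\in S_K$, then $y\La=\La\in R(\Th)$, and the first assertion follows.

Conversely, let $\La\in S_J$ and $\varepsilon n_yv_\La\neq0$. Then $y\La\in R(\Th)$, so $wy\La\in\overline{F_\Th}$ for some $w\in\We_{\Th^\bot}$. An orbit has only one dominant point, so $wy\La=\La$. Hence $\La(h_i)=0$ for all $i\in\Th\cup\red(wy)$. Since $y$ is the shortest element of $\We_{\Th^\bot}y$, the lengths of $w$ and $y$ add, and $\red(y)\subseteq\red(wy)$. Thus $\La\in S_K$.
\qed

\section{The local structure of the projective spectrum}\label{sec5}

Fix $J\subseteq I$, and put $\rho:=\rho_J$ and $\delta:=\delta_\rho$. Let $\mathcal{O}_J$ be the symmetric algebra of $\bigoplus_{\al\in\Delta^+\setminus Q_J}\g_{-\al}^*$, placed in degree zero. It is the coordinate ring of $\uu^J$ and of the group $\exp(\uu^J)$, and its homomorphisms to an algebra $A$ are the elements of $\uu^J(A)$.

Let $L_J(\La)$ be the sum of the weight spaces of $L(\La)$ with weight in $\La-Q_J$. Then $CA':=\bigoplus_{\La\in P^+}L_J(\La)^{(*)}$ is a subalgebra of $CA$, and the remaining weight spaces span a complementary ideal $\mathfrak{a}$. Put
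\[
  P_J^+:=\sum_{j\in J}\mathbb{N}_0\La_j,\qquad CA_J:=\bigoplus_{\La\in P_J^+}L_J(\La)^{(*)},\qquad Z_J:=S_J-S_J .
\]
Here $CA_J$ is the Cartan algebra of the derived Kac-Moody algebra of $(a_{ij})_{i,j\in J}$, and $Z_J$ is a lattice.

\begin{thm}\label{local} There is an isomorphism of graded algebras
\[
  \Gamma:CA[\delta^{-1}]\to\mathcal{O}_J\otimes CA_J\otimes\F[Z_J].
\]
It satisfies $\Gamma(\phi)=1\otimes\phi\otimes1$ for $\phi\in CA_J$. For $M\in S_J$ and $\psi\in L(M)^{(*)}$ it satisfies $\Gamma(\psi)=\psi(\exp(\cdot)v_M)\otimes1\otimes t^M$.
\end{thm}
\Proof (a) Consider the algebra homomorphisms $\chi:CA\to A$ with $\chi(\delta)$ invertible. Such a $\chi$ vanishes on $\mathfrak{a}$ if and only if it vanishes on $\delta\circ\n^+$. One direction holds because $\delta\circ\n^+\subseteq\mathfrak{a}$ by (\ref{only}). The other follows from Lemma \ref{quad} and (\ref{pos}).

For $z\in\uu^J(A)$ the map $\phi\mapsto\phi\circ z$ is a locally nilpotent derivation of $CA\otimes A$ which kills $\delta$. So $(\exp(z)\chi)(\phi):=\chi(\phi\circ\exp(z))$ defines a permutation of these homomorphisms, with inverse $\exp(-z)$. Apply Lemma \ref{tri} to the restriction of $\chi$ to $L(\rho)^{(*)}$. It shows that $\exp(z)\chi$ vanishes on $\mathfrak{a}$ for exactly one $z$. Since $CA/\mathfrak{a}=CA'$, the map
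\[
  \uu^J(A)\times\Hom_{\rm alg}(CA'[\delta^{-1}],A)\to\Hom_{\rm alg}(CA[\delta^{-1}],A),\qquad(z,\chi')\mapsto\exp(z)\chi',
\]
is bijective. It is natural in $A$. By Yoneda's lemma it comes from an isomorphism
\[
  \Gamma:CA[\delta^{-1}]\to\mathcal{O}_J\otimes CA'[\delta^{-1}],\qquad \Gamma(\phi)(z)=\phi\circ\exp(z)\bmod\mathfrak{a}\quad(\phi\in CA),
\]
which visibly preserves degrees. For $\phi\in CA'$ we have $\phi\circ\uu^J=0$ by weights, so $\Gamma(\phi)=1\otimes\phi$. For $\psi$ as in the theorem, (\ref{only}) gives $\Gamma(\psi)(z)=\psi(\exp(z)v_M)\,\delta_M$.

(b) We have $P^+=P_J^+\oplus S_J$. Let $\La\in P_J^+$ and $M\in S_J$. If $w$ is a monomial in the $f_j$, $j\in J$, then $\Phi(wv_{\La+M})=wv_\La\otimes v_M$. So $\Phi$ maps $L_J(\La+M)$ bijectively onto $L_J(\La)\otimes v_M$. Dually, multiplication by $\delta_M$ maps $L_J(\La)^{(*)}$ bijectively onto $L_J(\La+M)^{(*)}$. Thus $\phi\,\delta_M\mapsto\phi\otimes t^M$ identifies $CA'$ with $CA_J\otimes\F[S_J]$. Inverting $t^\rho$ turns $\F[S_J]$ into $\F[Z_J]$.
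\qed

Let $Or(J)$ be the set of points of type $J$, and let $D(J)$ be the open set of points which do not contain $\delta$.

\begin{cor} \mbox{}
\begin{itemize}
\item[(a)] The closure of $Or(J)$ is $\bigcup_{K\supseteq J}Or(K)$. It identifies with $\Proj\big(\bigoplus_{\La\in S_J}L(\La)^{(*)}\big)$.
\item[(b)] $D(J)\cong\Proj(\mathcal{O}_J\otimes CA_J)$ as locally ringed spaces.
\item[(c)] $Or(J)$ is open in its closure and is a scheme. It is covered by the $G$-translates of the open big cell $Or(J)\cap D(J)\cong\Spec\mathcal{O}_J$.
\end{itemize}
\end{cor}
\Proof To (a): By (\ref{span}), $\mathfrak{b}:=\bigcap_{g\in G}gP(J)$ equals $\bigoplus_{\La\notin S_J}L(\La)^{(*)}$. By Lemma \ref{type}, the points containing $\mathfrak{b}$ are those whose type contains $J$. So they form the closure both of $G\,P(J)$ and of $Or(J)$. Finally $CA/\mathfrak{b}\cong\bigoplus_{\La\in S_J}L(\La)^{(*)}$.

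To (b): We have $D(J)=\Proj(CA[\delta^{-1}])$. Tensoring with $\F[Z_J]$ adjoins invertible variables of new, independent degrees. So the homogeneous ideals of the tensor product are the extended ones, and an extended ideal is prime exactly when the original one is. Quotients of homogeneous elements of equal degree do not change. Now apply Theorem \ref{local}.

To (c): By Lemma \ref{type} the points of $D(J)$ have type contained in $J$. Hence $Or(J)\cap D(J)=\overline{Or(J)}\cap D(J)$, which is open in $\overline{Or(J)}$. By (a) it is the projective spectrum of the part of $CA[\delta^{-1}]$ with degrees in $Z_J$. The map $\Gamma$ sends this part onto $\mathcal{O}_J\otimes\F[Z_J]$, whose projective spectrum is $\Spec\mathcal{O}_J$ as in (b). The translates cover $Or(J)$ by Lemma \ref{type}.
\qed

\end{document}
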